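\documentclass[letterpaper,10pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\DeclareMathOperator{\trdeg}{trdeg}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\arb}{arb}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\eps}{\varepsilon}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{notation}[lemma]{Notation}
\newtheorem{remark}[lemma]{Remark}

\title{The Kitson--Power conjecture on $\ell_p$-rigidity\\ up to one dimension, for even $p\geqslant 6$}
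\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A graph is independent in $\ell_p^d$ if the lengths of its edges can be varied independently near some placement of its vertices in this space.
Kitson and Power conjectured that, for $1<p<\infty$ and $p\neq 2$, the independent graphs are exactly the unions of $d$ forests.
We prove that, for every even $p\geqslant 6$ and every $d$, all unions of $d-1$ forests are independent in $\ell_p^d$.
Thus the smallest dimension in which a graph is independent equals its arboricity or exceeds it by one, and for a given graph the conjecture can fail in at most one dimension.
\\
The proof removes a vertex by sending its coordinates to infinity one after another.
The leading terms of this degeneration may lose rank.
We show that the next terms restore it, using commutators of derivations and a count of the drops of transcendence degree along a sequence of independent points.
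\end{abstract}

\section{Introduction}

Place the vertices of a graph in a normed space and regard its edges as bars.
The graph is called independent if, for some placement, the bars impose linearly independent conditions on the velocities of the vertices.
Describing the independent graphs is a basic problem of rigidity theory, since such a description determines the generic number of degrees of freedom of every graph.

For the spaces $\ell_p^d$ with $1<p<\infty$ and $p\neq 2$, Kitson and Power showed that an independent graph has at most $d|X|-d$ edges on every nonempty set $X$ of vertices.
By the theorem of Nash-Williams~\cite{NW}, this means that the graph is a union of $d$ forests.
They proved the converse for $d=2$ and conjectured it for all $d$; see \cite[Remark~3.16]{KP} and, for the formulation used here, \cite[Section~2]{DKN}.

Dewar, Kitson, and Nixon~\cite{DKN} confirmed the conjecture for graphs with at most $2d$ vertices, for graphs of minimum degree at most $d+1$ and maximum degree at most $d+2$, and for triangulations of the projective plane when $d=3$.
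They also showed that adding a vertex of degree $d$ preserves independence.
It follows that a union of $a$ forests is independent in dimension $2a-1$.
We know of no published bound for arbitrary graphs that improves the factor $2$.
For even $p$, the conjecture is also a question about the dimensions of secant varieties of coordinate projections of the $p$-Cayley--Menger variety~\cite{CMNT,ST}.

Let $p\geqslant 6$ be even. We prove that:
\begin{itemize}
\item a union of $a$ forests is independent in $\ell_p^{a+1}$, where the conjecture predicts $\ell_p^a$;
\item more generally, a graph with at most $(d-1)|X|+2$ edges on every set $X$ of vertices is independent in $\ell_p^d$.
\end{itemize}
No relation between $p$ and $d$ is assumed.
These results fall short of the full conjecture: one dimension may remain undecided for a given graph, and the even exponent $p=4$ is not covered.

The proof is an induction in which individual coordinates of vertices may be held fixed.
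To remove a vertex $v$, we send some of its coordinates to infinity.
Each limit turns some edges at $v$ into fixed coordinates of the neighbors and combines others into conditions on the velocity of $v$ alone.
The coefficients of these combinations depend on the rest of the graph in a way that we do not control, so the resulting conditions might be dependent.
However, the coefficients annihilate a family of vector fields that is closed under commutators.
We show that this forces the first-order correction to remove every dependence.

Besides Rado's theorem~\cite{Rado,Perfect} and orientations with prescribed out-degrees~\cite{Hakimi}, two familiar techniques enter.
One is the flag obtained by taking repeated commutators with a vector field, as in nonlinear control theory.
The other is to count the drops in the transcendence degree of a tuple of parameters as independent points are adjoined.
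This count is standard in stability theory, and it is used in~\cite{OPPS} to bound the number of experiments needed to identify parameters.

Section~\ref{sec:prelim} contains the definitions, and Section~\ref{sec:main} states the results.
Section~\ref{sec:rows} develops the linear algebra of conditions on one vertex.
Section~\ref{sec:first} treats the first-order correction.
In Section~\ref{sec:schedule}, we choose the vertex and the order of the limits.
Section~\ref{sec:proof} completes the proof.

\section{Preliminaries}\label{sec:prelim}

Throughout, $p\geqslant 6$ is an even integer, $k:=p-1$, and graphs are finite and simple.
The elements of $\{1,\ldots,d\}$ are called \emph{colors}.
A matrix is called \emph{independent} if its rows are linearly independent.

\begin{definition}[Rigidity matrix]
Assign to every vertex $u$ of a graph $G$ a tuple $x_u=(x_{u,1},\ldots,x_{u,d})$ of indeterminates.
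The matrix $R_d(G)$ has a row for every edge and a column $(u,j)$ for every vertex $u$ and color $j$.
The row of an edge $uw$ has the entry $(x_{u,j}-x_{w,j})^k$ in the column $(u,j)$, the opposite entry in the column $(w,j)$, and zeros in the columns of all other vertices.
The graph $G$ is \emph{independent in $\ell_p^d$} if $R_d(G)$ is independent.
\end{definition}

Up to the factor $p$, the matrix $R_d(G)$ is the Jacobian of the $p$-th powers of the edge lengths, so this agrees with the definition in~\cite{DKN}.

\begin{definition}[Pinned graphs]
A \emph{pinned graph} $\G$ consists of a graph, a set $V$ of its vertices called \emph{free}, and a list of colors $C_u$ for every $u\in V$.
The other vertices are called \emph{anchors}.
\begin{itemize}
\item $M(\G)$ is the submatrix of the rigidity matrix formed by the edges with an end in $V$ and the columns $(u,j)$ with $u\in V$ and $j\in C_u$.
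\item For $X\subset V$, let $\iota(X)$ be the number of edges with an end in $X$ and no end in $V\setminus X$, and set
\[
\sigma(X):=\sum_{u\in X}|C_u|-\iota(X).
\]
\item $\G$ is \emph{admissible} if $\sigma(X)\geqslant\max(0,|X|-2)$ for all $X\subset V$.
\item For $T\subset V$, we obtain $\G|T$ by deleting the vertices of $V\setminus T$, and $\G/T$ by turning the vertices of $T$ into anchors.
\end{itemize}
\end{definition}

\begin{remark}\label{rem:split}
The function $\sigma$ is submodular.
The corresponding function for $\G|T$ is the restriction of $\sigma$, and the one for $\G/T$ is $X\mapsto\sigma(X\cup T)-\sigma(T)$.
Hence, for admissible $\G$, the graph $\G|T$ is always admissible, and $\G/T$ is admissible if $\sigma(T)\leqslant|T|-1$.
The matrix $M(\G)$ is block triangular with diagonal blocks $M(\G|T)$ and $M(\G/T)$.
\end{remark}

We will use the following form of Rado's theorem.

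\begin{theorem}[\cite{Rado,Perfect}]\label{thm:rado}
Let $(W_j)_{j\in C}$ be a finite family of subspaces of a finite-dimensional vector space.
The largest rank of a family $(w_j)_{j\in C}$ with $w_j\in W_j$ is
$\min_{J\subset C}\bigl(\dim\sum_{j\in J}W_j+|C\setminus J|\bigr)$.
\end{theorem}

\section{Main results}\label{sec:main}

\begin{theorem}\label{thm:pinned}
For every admissible pinned graph $\G$, the matrix $M(\G)$ is independent.
\end{theorem}

Making all vertices free and all lists equal to $\{1,\ldots,d\}$ gives the following.

\begin{theorem}\label{thm:main}
Let $p\geqslant 6$ be even and $d\geqslant 1$.
If every set $X$ of vertices of a graph $G$ spans at most $(d-1)|X|+2$ edges, then $G$ is independent in $\ell_p^d$.
\end{theorem}

Let $\arb(G)$ be the least number of forests covering the edges of $G$, and let $f_d(G)$ be the largest number of edges of $G$ that can be covered by $d$ forests.

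\begin{corollary}\label{cor:main}
Let $p\geqslant 6$ be even, and let $G$ be a graph with at least one edge.
\begin{enumerate}
\item The smallest $d$ such that $G$ is independent in $\ell_p^d$ is $\arb(G)$ or $\arb(G)+1$.
It is $\arb(G)$ if $G$ has an orientation with all out-degrees less than $\arb(G)$.
\item For every $d\geqslant1$, we have $f_{d-1}(G)\leqslant\rank R_d(G)\leqslant f_d(G)$.
\end{enumerate}
\end{corollary}

\begin{proof}
An independent graph is a union of $d$ forests~\cite{KP,NW}.
Theorem~\ref{thm:main} applies to every union of $d-1$ forests and to every graph oriented with out-degrees at most $d-1$.
\end{proof}

\begin{remark}
There is no such statement for $p=2$.
The complete graph $K_n$ has arboricity $\lceil n/2\rceil$, but it is independent in Euclidean space only from dimension $n-1$ on.
\end{remark}

\section{Conditions on a single vertex}\label{sec:rows}

\begin{definition}[Row systems]
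Let $C$ be a set of colors, each labeled \emph{fresh} or \emph{spent}.
Put $k_j:=k$ for fresh $j$ and $k_j:=k-1$ for spent $j$.
Let $U_j$ be the space of polynomials in $\tau$ of degree at most $k_j$.
The \emph{test polynomial} $P_j\in U_j$ is $(z_j-\tau)^k$, with $z_j$ an indeterminate, if $j$ is fresh.
If $j$ is spent, it is the polynomial of degree $k-1$ with indeterminate coefficients.
We call all these indeterminates the \emph{test variables}.

A \emph{row system} on $C$ is a subspace $\Gamma\subset\bigoplus_{j\in C}U_j^*$ defined over a field of characteristic zero over which the test variables of $C$ are algebraically independent.
\begin{itemize}
\item For $\gamma\in\Gamma$, put $\gamma(P):=(\gamma_j(P_j))_{j\in C}$. These rows, for $\gamma$ in a basis of $\Gamma$, form the matrix $\Gamma(P)$.
\item $\Gamma$ is \emph{independent} if $\Gamma(P)$ is. The \emph{excess} of $\Gamma$ is $|C|-\dim\Gamma$.
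\item For $J\subset C$, the projection to $\bigoplus_{j\in J}U_j^*$ is denoted by $\gamma\mapsto\gamma|_J$.
We set $\Gamma_I:=\{\gamma\in\Gamma\mid\gamma|_{C\setminus I}=0\}$.
\item $\Gamma$ is \emph{strict} if $\dim\Gamma_I<|I|$ for every nonempty $I\subset C$.
\item The \emph{evaluation row} $\ev_u$ of a vertex $u$ has the components $Q\mapsto Q(x_{u,j})$.
\end{itemize}
\end{definition}

\begin{lemma}\label{lem:rado}
Let $\alpha\colon R\to\bigoplus_{j\in C}U_j^*$ be a linear map of finite-dimensional spaces over a field as above, and put $R_I:=\{r\in R\mid\alpha(r)|_{C\setminus I}=0\}$.
The rows $\alpha(r)(P)$, $r\in R$, have rank
\[
\dim R-\max_{I\subset C}\,(\dim R_I-|I|).
\]
If $I$ attains the maximum, then the rows with $r\in R_I$ have rank $|I|$.
\end{lemma}

\begin{proof}
Every minor is linear in each $P_j$ that it involves, and the specializations of $P_j$ span $U_j$.
So the rank is the largest rank obtainable by replacing the $P_j$ with arbitrary elements of the $U_j$.
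The images of the $U_j$, $j\notin I$, span a subspace of $R^*$ of dimension $\dim R-\dim R_I$.
Theorem~\ref{thm:rado} now gives the formula.
For the last statement, apply the formula to $R_I$ and the set $I$.
\end{proof}

In particular, a strict system is independent, and $\Gamma(P)$ stays independent after any one column is deleted.

\begin{lemma}\label{lem:generic}
Let $J\subset C$ be nonempty, and let $Z\subset\bigoplus_{j\in J}U_j^*$ be a subspace defined over a field $K_0$.
Suppose that the $x_{u,j}$ with $u\in B$ and $j\in J$ are algebraically independent over $K_0$.
Then the rank of $(\ev_u|_J)_{u\in B}$ modulo $Z$ is at least
\[
\min\Bigl(|B|,\;1+\sum_{j\in J}k_j-\dim Z\Bigr).
\]
\end{lemma}

\begin{proof}
The evaluation rows of all points span a space of dimension $1+\sum_Jk_j$.
A subspace that contains the evaluation row of a point generic over its field of definition contains all of them.
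Apply this to the vertices of $B$ one at a time.
\end{proof}

\begin{notation}
We write $O(\eps^a)$ for a rational function of $\eps$, or a row of such functions, vanishing to order at least $a$ at $\eps=0$.
The notation $O(1)$ means regularity at $\eps=0$.

Let $M$ be a matrix some of whose columns are indexed by $C$.
Suppose that some rows of $M$ are \emph{marked} and vanish outside the columns $C$, and that the other rows are $O(1)$.
For a row system $\Gamma'$ on $J\subset C$, we obtain $M[\Gamma']$ as follows: set $\eps=0$ in the unmarked rows, delete the columns $C\setminus J$, and replace the marked rows by $\Gamma'(P)$, extended by zeros.
\end{notation}

\begin{lemma}\label{lem:normal}
Let $\Gamma$ be an independent row system on $C$ over $K_0(\eps)$, and let the marked rows of $M$ be $\Gamma(P)$.
There are $J\subset C$ and a strict row system $\Gamma'$ on $J$ such that:
\begin{itemize}
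\item $\Gamma'$ is defined over the extension of $K_0$ by the test variables of $C\setminus J$ and has the same excess as $\Gamma$;
\item $\Gamma'$ contains $\gamma|_J$ for every $\gamma\in\Gamma$ that does not depend on $\eps$;
\item if $M[\Gamma']$ is independent, then so is $M$.
\end{itemize}
\end{lemma}

\begin{proof}
Choose a basis $\gamma_1,\ldots,\gamma_g$ of $\Gamma$ that is regular and linearly independent at $\eps=0$.
Let $\bar\Gamma$ be the span of its values there.
It contains the value of every element of $\Gamma$ that is regular at $0$.
If $\bar\Gamma$ is strict, take $\Gamma'=\bar\Gamma$.

Otherwise, some nonempty $I$ maximizes $\dim\bar\Gamma_I-|I|$.
By Lemma~\ref{lem:rado}, we may assume that the values of $\gamma_1,\ldots,\gamma_{|I|}$ lie in $\bar\Gamma_I$ and give a nonsingular block in the columns $I$.
Clear the other entries of these $|I|$ rows by subtracting multiples of the columns $I$ from each column $j\in C\setminus I$.
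The multipliers are $O(\eps)$ and linear in $P_j$.
Now delete these rows and the columns $I$, which does not affect independence.

The remaining marked rows form an independent row system on $C\setminus I$ of the same excess, over the extension of $K_0(\eps)$ by the test variables of $I$.
Its values at $0$ include $\bar\Gamma|_{C\setminus I}$.
The unmarked rows have changed by $O(\eps)$.
The lemma follows by induction on $|C|$.
\end{proof}

We will also apply Lemma~\ref{lem:normal} when nothing depends on $\eps$, and refer to this as \emph{making $\Gamma$ strict}.

\section{The first-order correction}\label{sec:first}

In this section, vectors are multiplied coordinatewise, and derivations act on them coordinatewise.

\begin{lemma}\label{lem:drop}
Let $E_0\subset E_1$ be subfields of a field $K$, with $\trdeg_{E_0}E_1\leqslant s$.
Let $x_1,\ldots,x_m\in K^n$ be points whose coordinates are algebraically independent over $E_0$.
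If $N$ polynomials in $n$ variables over $E_1$ are linearly independent, then the matrix of their values at $x_1,\ldots,x_m$ has rank at least $\min(N,m-s)$.
\end{lemma}

\begin{proof}
The transcendence degree of $E_1(x_1,\ldots,x_u)$ over $E_0(x_1,\ldots,x_u)$ is nonincreasing in $u$, so it drops at most $s$ times.
If it does not drop at $u$, then additivity of transcendence degree shows that $x_u$ is generic over $E_1(x_1,\ldots,x_{u-1})$.
No nonzero polynomial over this field vanishes at $x_u$.
Hence $x_u$ increases the rank unless the rank is already $N$.
\end{proof}

\begin{proposition}\label{prop:growth}
Let:
\begin{itemize}
\item $E_0\subset E\subset K$ be fields of characteristic zero, $y\in K^m$, and $L:=\{Dy\mid D\in\Der_EK\}$;
\item $x_{u,j}\in E$, for $1\leqslant u\leqslant m$ and $1\leqslant j\leqslant n$, be algebraically independent over $E_0$;
\item $W\subset K^m$ be the span of the vectors $(x_{u,j}^a)_u$ with $1\leqslant j\leqslant n$ and $0\leqslant a\leqslant k$;
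\item $P_1,\ldots,P_n\in E_0[\tau]$ have degree $k$, and $\pi_j:=(P_j(x_{u,j}))_u$.
\end{itemize}
Suppose that an integer $e\geqslant n\geqslant 1$ satisfies
\[
m\leqslant 2e+3,\qquad\codim L\leqslant e,\qquad\codim(L+W)\geqslant e-n+1.
\]
Then $y\pi_1,\ldots,y\pi_n$ are linearly independent modulo $L+W$.
\end{proposition}

\begin{proof}
Assume the contrary.
After renumbering, there are $\lambda=\sum_jb_j\pi_j$ with $b_j\in K$ and $b_1=1$, a vector $w\in W$, and $\xi\in\Der_EK$ such that $\xi y=y\lambda+w$.
Define $\nabla\colon K^m\to K^m$ by $\nabla f:=\lambda f-\xi f$, and let $Y$ be the span of $y\pi_2,\ldots,y\pi_n$.
For $D\in\Der_EK$,
\[
[D,\xi]y=D(y\lambda+w)-\xi(Dy)=\nabla(Dy)+yD\lambda+Dw.
\]
The left-hand side lies in $L$, while $yD\lambda\in Y$ and $Dw\in W$. Therefore,
\begin{equation}\label{eq:bracket}
\nabla L\subset L+W+Y.
\end{equation}
Let $W_t$ be the span of $W,\nabla W,\ldots,\nabla^tW$, and let $W_{-1}:=0$.
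Put $\delta_t:=\dim(L+W_t)/L$ and $L_t:=L+W_t+Y$.

\paragraph{Claim 1:} \emph{$\delta_t\leqslant\delta_0+2t(n-1)$ for all $t\geqslant 0$.}

Since $\nabla(af)=a\nabla f-(\xi a)f$ for $a\in K$, the operator $\nabla$ induces a $K$-linear surjection $W_t\to L_{t+1}/L_t$.
By~\eqref{eq:bracket}, its kernel contains $W_t\cap(L+W_{t-1})$.
Hence $\dim L_{t+1}/L_t\leqslant\delta_t-\delta_{t-1}$.
Summing these inequalities gives
\[
\delta_{t+1}\leqslant\dim L_{t+1}/L\leqslant\delta_t+\dim L_0/L.
\]
The assumptions on the codimensions give $\delta_0\leqslant n-1$, so $\dim L_0/L\leqslant 2(n-1)$. This proves the claim.

\paragraph{Claim 2:} \emph{$\dim W_t\geqslant\min\bigl((t+1)kn+1,\;m-t(n-1)\bigr)$ for all $t\geqslant0$.}

Let $\xi$ act on the coefficients of polynomials in $K[\tau_1,\ldots,\tau_n]$, and define
\[
\Lambda:=\sum_jb_jP_j(\tau_j),\qquad B_0:=1,\qquad B_{a+1}:=\Lambda B_a-\xi B_a.
\]
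The $x_{u,j}$ are killed by $\xi$.
So $W_t$ contains the vector of values of $B_a\tau_j^c$ at $x_1,\ldots,x_m$ whenever $a\leqslant t$ and $0\leqslant c\leqslant k$.
In the graded lexicographic order with $\tau_1$ largest, the leading monomial of this polynomial is $\tau_1^{ak}\tau_j^c$.
There are $(t+1)kn+1$ distinct monomials of this form.
The coefficients of $B_0,\ldots,B_t$ lie in the field generated over $E_0$ by the $\xi^ab_j$ with $0\leqslant a<t$ and $j\geqslant 2$.
Its transcendence degree over $E_0$ is at most $t(n-1)$, so the claim follows from Lemma~\ref{lem:drop}.

\medskip
By Claim~1, $\codim(L+W)\leqslant 2t(n-1)+m-\dim W_t$.
Take $t:=\lfloor(e-n+1)/(3n)\rfloor$.
If the minimum in Claim~2 is its second term, then
\[
\codim(L+W)\leqslant 3t(n-1)\leqslant e-n,
\]
where for $t=0$ we use $e\geqslant n$.
Otherwise, $k\geqslant 5$ and $3(t+1)n\geqslant e-n+2$ give
\[
\codim(L+W)\leqslant 2tn+m-5(t+1)n-1=m-3(t+1)n-2n-1\leqslant m-e-n-3\leqslant e-n.
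\]
Both conclusions contradict the assumption on $L+W$.
\end{proof}

\begin{proposition}\label{prop:block}
Let:
\begin{itemize}
\item $\Gamma$ be an independent row system on $C$ of excess $e$, defined over $K_0$;
\item $B$ be a set of $m$ vertices whose coordinates are algebraically independent over $K_0$;
\item $K_1\supset K_0$ be a field containing these coordinates, over which the test variables of $C$ are algebraically independent;
\item $y\in K_1^B$, and $F\subset K_1^B$ be a subspace with $\dim F\leqslant e$.
\end{itemize}
On the $K_1$-space $R:=\Gamma\oplus F$, define
\[
\alpha(\gamma,\eta):=\gamma+\sum_{u\in B}\eta_u\ev_u,\qquad\beta(\gamma,\eta):=k\sum_{u\in B}y_u\eta_u\ev_u.
\]
Assume one of the following:
\begin{enumerate}[label=(\roman*)]
\item $\alpha(R)$ contains the evaluation rows of $c$ distinct vertices, and $m\leqslant e+c+2$;
\item all colors of $C$ are fresh, $m\leqslant 2e+3$, and $F^\perp=\{Dy\mid D\in\Der_EK_1\}$ for a subfield $E\subset K_1$ containing the $x_{u,j}$ with $u\in B$ and $j\in C$.
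\end{enumerate}
Let the marked rows of $M$ be $\alpha(r)(P)+\eps\beta(r)(P)+O(\eps^2)$ for $r$ in a basis of $R$.
Then there are $J\subset C$ and an independent row system $\Gamma'$ on $J$ such that:
\begin{itemize}
\item $\Gamma'$ is defined over the extension of $K_1$ by the test variables of $C\setminus J$;
\item $\Gamma'$ has excess $e-\dim F$ and contains $\alpha(R)|_J$;
\item if $M[\Gamma']$ is independent, then so is $M$.
\end{itemize}
\end{proposition}

\begin{proof}
Define $R_I$ from $\alpha$ as in Lemma~\ref{lem:rado}. Note that $\dim R\leqslant|C|$.

\paragraph{Claim:} \emph{If $\dim R_{I_1}>|I_1|$, then $\dim\beta(R_{I_1})|_{J_2}\geqslant|J_2|$ for every $J_2\subset C\setminus I_1$.}

Put $J':=C\setminus I_1$, $n:=|J'|\geqslant 1$, $\rho:=\dim\Gamma|_{J'}$, and
\[
H:=\Bigl\{\eta\in K_1^B\;\Big|\;\sum_u\eta_u\ev_u|_{J'}\in\Gamma|_{J'}\Bigr\}.
\]
Then $\dim R_{I_1}=\dim\Gamma_{I_1}+\dim(F\cap H)$.
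Also $\dim\Gamma-\rho=\dim\Gamma_{I_1}\leqslant|I_1|$, because $\Gamma$ is independent.
Thus $H\neq0$ and
\begin{equation}\label{eq:FH}
\dim(F\cap H)\geqslant e-n+1+\rho.
\end{equation}
As $H\neq0$, Lemma~\ref{lem:generic} gives $\dim H\leqslant m-1-\sum_{J'}k_j+\rho$. Hence
\begin{equation}\label{eq:small}
\sum_{j\in J'}(k_j-1)\leqslant m-e-2.
\end{equation}

Assume (i).
We have $\dim\alpha(R)|_{J'}=\dim R-\dim R_{I_1}<n$.
Lemma~\ref{lem:generic} with $Z=0$ and $K_0=\Q$ then shows that $c<n$.
But~\eqref{eq:small} gives $3n\leqslant c$.
So no such $I_1$ exists in this case.

Assume (ii).
By~\eqref{eq:small}, $4n\leqslant e+1$, so $n\leqslant e$.
Let $W$ be the span of the vectors $(x_{u,j}^a)_{u\in B}$ with $j\in J'$ and $0\leqslant a\leqslant k$.
The subspace $W^\perp\subset H$ has codimension at most $\rho$ in $H$.
By~\eqref{eq:FH}, $\dim(F\cap W^\perp)\geqslant e-n+1$.
Apply Proposition~\ref{prop:growth} to the fields $\Q(z)\subset E(z)\subset K_1(z)$, where $z=(z_j)_{j\in J'}$.
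Here $L$ is spanned by $F^\perp$.
We find that the linear forms $\eta\mapsto\beta(0,\eta)_j(P_j)$, $j\in J'$, are linearly independent on $F\cap W^\perp$.
Since $0\oplus(F\cap W^\perp)\subset R_{I_1}$, the claim follows.

\medskip
Choose $I$ maximizing $\dim R_I-|I|$, put $J:=C\setminus I$, and write $R=R_I\oplus R'$.
Pass to a basis adapted to this decomposition, multiply the columns $I$ of $M$ by $\eps$, and divide the rows belonging to $R_I$ by $\eps$.
The resulting matrix is regular at $\eps=0$.
In its value there, the unmarked rows vanish in the columns $I$, and the marked rows are $\alpha'(r)(P)$, where
\[
\alpha'(r_0+r')|_I=\alpha(r_0)|_I,\qquad\alpha'(r_0+r')|_J=\bigl(\beta(r_0)+\alpha(r')\bigr)|_J\qquad(r_0\in R_I,\ r'\in R').
\]

We check with Lemma~\ref{lem:rado} that these marked rows are independent.
Let $I_1\subset I$, $J_1\subset J$, and $J_2:=J\setminus J_1$.
The space of $r$ with $\alpha'(r)$ supported on $I_1\cup J_1$ has dimension
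\[
\nu:=\dim R_{I_1}+\dim R-\dim R_I-\theta,\qquad\text{where }\theta:=\dim\bigl(\beta(R_{I_1})+\alpha(R')\bigr)|_{J_2}.
\]
If $\dim R_{I_1}\leqslant|I_1|$, we use $\theta\geqslant\dim\alpha(R)|_{J_2}=\dim R-\dim R_{I\cup J_1}$ and the choice of $I$ to get
\[
\nu\leqslant|I_1|+\dim R_{I\cup J_1}-\dim R_I\leqslant|I_1|+|J_1|.
\]
Otherwise, $\theta\geqslant|J_2|$ by the claim, and the choice of $I$ gives
\[
\nu\leqslant|I_1|-|I|+|C|-|J_2|=|I_1|+|J_1|.
\]
So the marked rows are independent.

By Lemma~\ref{lem:rado}, they have rank $|I|$ in the columns $I$.
Adjoin the test variables of $I$ to $K_1$, and set
\[
\Gamma':=\{\alpha'(r)|_J\mid\alpha'(r)_j(P_j)=0\text{ for all }j\in I\}.
\]
This is an independent row system of dimension $\dim R-|I|$, and it contains $\alpha(R')|_J=\alpha(R)|_J$.
In any dependence among the rows of the limit matrix, the marked part must vanish in the columns $I$.
So such a dependence gives one in $M[\Gamma']$.
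\end{proof}

\section{Choosing the vertex and the order of the limits}\label{sec:schedule}

In this section, $\G$ is a \emph{critical} pinned graph, by which we mean that
\[
|V|\geqslant 2,\qquad\sigma(V)=|V|-2,\qquad\sigma(X)\geqslant|X|\text{ for all }X\subsetneq V.
\]

\begin{lemma}\label{lem:source}
There is $v\in V$ with the following property, where $N_0$ is the set of free neighbors of $v$.
For every partition $V\setminus\{v\}=Z\sqcup X$,
\[
\sigma(V\setminus\{v\})-\sigma(Z)-|X|\leqslant\tfrac12|X\cap N_0|,
\]
and the inequality is strict if $X\neq\varnothing$.
\end{lemma}

\begin{proof}
Give $u\in V$ the capacity $|C_u|-1+2/|V|$.
The capacity of every $X\subset V$ is at least $\iota(X)$, with equality for $X=V$.
By the max-flow min-cut theorem (cf.~\cite{Hakimi}), every edge with a free end can distribute a unit of weight among its free ends so that each vertex receives exactly its capacity.
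Choose a distribution that minimizes the sum of the squares of all shares.

For an edge $uw$ inside $V$, draw an arc $u\to w$ if the share of $u$ exceeds $1/2$.
There is no directed cycle, since moving a small weight along it would decrease the sum of squares.
Let $v$ have no incoming arc.
Then each $u\in N_0$ receives at most $1/2$ from the edge $uv$.

The weight that a set $Y\subset V$ receives from the edges joining it to $V\setminus Y$ is
\[
o(Y)=\sigma(Y)-|Y|+2|Y|/|V|.
\]
The difference $o(V\setminus\{v\})-o(Z)$ is at most the weight that $X$ receives from the edges at $v$.
This is at most $|X\cap N_0|/2$, and the lemma follows.
\end{proof}

Fix such a vertex $v$.
Since $\sigma(V)=\sigma(\{v\})+\sigma(V\setminus\{v\})-|N_0|$, the set $N_0$ is not empty.
We construct admissible pinned graphs $\HH_t$, with free vertices $X_t$ and functions $\sigma_t$, together with sets $N_t\subset X_t$.
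Start with $\HH_0:=\G|(V\setminus\{v\})$.
As long as $N_t\neq\varnothing$, perform the first applicable step below.
Here $\mu_t$ denotes the largest number of vertices of $N_t$ whose lists have a color in common, $i$ is a color attaining this number, and $A\subset N_t$ consists of the $\mu_t$ vertices whose lists contain $i$.
\begin{enumerate}[label=(\Alph*)]
\item If $\sigma_t(T)\leqslant|T|-1$ for some $T\subset X_t$, set $\HH_{t+1}:=\HH_t/T$ and $N_{t+1}:=N_t\setminus T$.
\item If removing $i$ from the lists of all vertices of $A$ preserves admissibility, let $\HH_{t+1}$ be the result, and set $N_{t+1}:=N_t\setminus A$.
\item Otherwise, let $S\subsetneq A$ be maximal such that removing $i$ from the lists of $S$ preserves admissibility.
Choose $T\subset X_t$ with
\begin{equation}\label{eq:tight}
A\setminus S\subset T,\qquad\sigma_t(T)-|S\cap T|=|T|-2.
\end{equation}
Obtain $\HH_{t+1}$ by removing $i$ from the lists of $S$ and turning $T$ into anchors.
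Set $N_{t+1}:=N_t\setminus(A\cup T)$.
\end{enumerate}

We check that the construction is possible.
If (A) does not apply, then $\sigma_t(X)\geqslant|X|$ for all $X$.
So all lists are nonempty, $A\neq\varnothing$, and removing $i$ from a list cannot violate admissibility on a single vertex.
In step (C), the function
\[
b(X):=\sigma_t(X)-|S\cap X|-|X|+2
\]
is nonnegative and submodular, so its zeros are closed under unions.
By the maximality of $S$, each vertex of $A\setminus S$ lies in a zero of $b$.
The union of these zeros satisfies~\eqref{eq:tight}.
Moreover, $\sigma_t(T)\geqslant|T|$ gives
\begin{equation}\label{eq:three}
|S\cap T|\geqslant2,\qquad|A\cap T|\geqslant3.
\end{equation}
All the $\HH_t$ are admissible by Remark~\ref{rem:split}, and the process stops because $|X_t|+|N_t|$ decreases.
The sequence $\mu_t$ is nonincreasing.
After a step (B) or (C), the color $i$ is in no list of $N_{t+1}$, so it is never chosen again.

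\begin{notation}
We keep the following counters.
\begin{itemize}
\item $q$ is the total number of steps (C), $q_t$ is the number of those performed before time $t$, and $r_t:=q-q_t$.
\item $c_0=g_0$ is the number of anchors adjacent to $v$.
Step (A) increases both $c_t$ and $g_t$ by $|N_t\cap T|$.
Step (B) changes neither.
Step (C) increases $c_t$ by $|(N_t\cap T)\setminus A|$ and $g_t$ by $|(N_t\cap T)\setminus S|$.
\item $h_0:=0$. Step (A) leaves $h_t$ unchanged, step (B) increases it by one, and step (C) replaces it by $\max(h_t-1,0)$.
\item $e_t:=|C_v|-g_t-q-q_t$.
\end{itemize}
In Section~\ref{sec:proof}, $g_t$ will bound the number of conditions accumulated at $v$, of which $c_t$ are evaluation rows.
The number $h_t$ will bound the number of spent colors, and $e_t$ will bound the excess from below.
\end{notation}

\begin{lemma}\label{lem:count}
The counters satisfy the following.
\begin{enumerate}[label=(\arabic*)]
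\item $e_0\geqslant0$, and $g_{t+1}-g_t\leqslant e_t$ at every step (A) or (C).
\item At every step (C), the number $m:=|N_t\cap T|$ satisfies $m\leqslant2e_t+3$.
If $h_t\geqslant1$, then also $m\leqslant e_t+c_{t+1}+2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $a_t$ be the number of steps (A) before time $t$, and let $Z_t:=X_0\setminus X_t$.
For each set $T$ turned into anchors before time $t$, take its value of $\sigma$ at that moment (in step (C), after the removal of $i$).
Let $\Sigma_t$ be the sum of these values, so that $\Sigma_t\leqslant|Z_t|-a_t-2q_t$.
The identity
\[
|C_v|-g_t-|N_t|+\sigma_t(X_t)+\Sigma_t=\sigma(V)=|V|-2
\]
holds for $t=0$ and is preserved by every step.
Each vertex of $(X_t\cap N_0)\setminus N_t$ has lost exactly one color, and the other vertices of $X_t$ have lost none. Therefore,
\[
\sigma_t(X_t)=\sigma(V\setminus\{v\})-\sigma(Z_t)-|X_t\cap N_0|+|N_t|.
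\]
Together with Lemma~\ref{lem:source} and $N_t\subset X_t\cap N_0$, these relations give
\begin{equation}\label{eq:basic}
|C_v|-g_t\geqslant2q_t+a_t-1+\tfrac12|N_t|,
\end{equation}
with strict inequality if $N_t\neq\varnothing$.
Since $e_t+r_t=|C_v|-g_t-2q_t$, we get
\begin{equation}\label{eq:er}
2(e_t+r_t)\geqslant|N_t|-1\qquad\text{if }N_t\neq\varnothing.
\end{equation}
By~\eqref{eq:three}, we always have $|N_t|\geqslant3r_t$.

(1) As $|N_0|\geqslant\max(1,3r_0)\geqslant 2r_0+1$, inequality~\eqref{eq:er} gives $e_0\geqslant0$.
At a step (A) or (C), we have $q_{t+1}-q_t+a_{t+1}\geqslant1$.
So~\eqref{eq:basic} at time $t+1$ gives
\[
e_t-(g_{t+1}-g_t)=|C_v|-g_{t+1}-q-q_t\geqslant\tfrac12|N_{t+1}|-r_{t+1}\geqslant0.
\]

(2) At a step (C), we have $r_t\geqslant1$ and $|N_t|\geqslant m+3(r_t-1)$.
Then~\eqref{eq:er} gives $2e_t\geqslant m+r_t-4\geqslant m-3$.

For the second bound, put $\psi_t:=2(e_t+r_t+c_t)-|N_t|+1$.
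We claim that $\psi_t\geqslant h_t\mu_t$ whenever $N_t\neq\varnothing$.
If $h_t=0$, this follows from~\eqref{eq:er}.
Step (A) does not decrease $\psi_t$, and step (B) increases it by $\mu_t$.
Step (C) decreases $|N_t|$ by at least $\mu_t$ and decreases $e_t+r_t+c_t$ by $|A\setminus S|+2$, which is at most $\mu_t$ by~\eqref{eq:three}.
So it decreases $\psi_t$ by at most $\mu_t$.
Since $\mu_t$ is nonincreasing, the claim follows by induction.

Now let $h_t\geqslant1$ at a step (C).
Then $\psi_t\geqslant\mu_t\geqslant|A\cap T|=m-(c_{t+1}-c_t)$, and hence
\[
2(e_t+c_{t+1})\geqslant|N_t|-1-2r_t+m\geqslant2m-3.\qedhere
\]
\end{proof}

\section{Removing the vertex (proof of Theorem~\ref{thm:pinned})}\label{sec:proof}

\begin{proposition}\label{prop:critical}
Let $\G$ be critical, and suppose that Theorem~\ref{thm:pinned} holds for all pinned graphs with fewer free vertices.
Then $M(\G)$ is independent.
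\end{proposition}

\begin{proof}
We use the vertex $v$ and the sequence of Section~\ref{sec:schedule}, and write $z_j:=x_{v,j}$.
Call the $q$ colors chosen in the steps (C) \emph{reserved}.
Let $C^*$ be the set of colors in $C_v$ that are not reserved.
We will construct independent row systems $\Gamma_t$ on sets $C_t\subset C^*$ such that:
\begin{enumerate}[label=(I\arabic*)]
\item $\Gamma_t$ has excess at least $e_t$ and contains the evaluation rows of $c_t$ distinct anchors of $\HH_t$;
\item $\Gamma_t$ is defined over the field generated by the coordinates of the anchors of $\HH_t$ and the test variables of $C^*\setminus C_t$;
\item at most $h_t$ colors of $C_t$ are spent, and each of them was chosen in an earlier step (B).
\end{enumerate}
Let $M_t$ be the matrix with the columns of $M(\HH_t)$ and the columns $C_t$, and with the following rows, extended by zeros:
\begin{itemize}
\item the rows of $M(\HH_t)$;
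\item for each $u\in N_t$, a row $vu$ with the entries $(x_{u,j}-z_j)^k$ in the columns $(u,j)$ and $P_j(x_{u,j})$ in the columns $j\in C_t$;
\item the rows of $\Gamma_t(P)$.
\end{itemize}
The construction will ensure that $M(\G)$ is independent if $M_0$ is, and that $M_t$ is independent if $M_{t+1}$ is.
This suffices, because the last $M_t$ is block diagonal with the independent blocks $M(\HH_t)$ and $\Gamma_t(P)$.

\paragraph{The start.}
Delete the reserved columns of $v$ from $M(\G)$ and declare all colors of $C^*$ fresh.
The edges from $v$ to the set $B$ of its anchor neighbors have the rows $\ev_u(P)$.
By Lemma~\ref{lem:count}(1), $|B|\leqslant|C^*|$.
Apply Proposition~\ref{prop:block}(i) with $\Gamma=0$, $F=K_1^B$, $y=0$, and $c=|B|$ to obtain $\Gamma_0$.

\paragraph{Step (A).}
The matrix $M(\HH_t|T)$ is an independent diagonal block in a block triangular form of $M_t$.
So we may delete its rows and columns.
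The rows $vu$ with $u\in B:=N_t\cap T$ become $\ev_u(P)$.
By (I2), the coordinates of $B$ are algebraically independent over the field of $\Gamma_t$.
By Lemma~\ref{lem:count}(1), $|B|\leqslant e_t$.
Proposition~\ref{prop:block}(i), with $F=K_1^B$ and $y=0$, gives $\Gamma_{t+1}$.

\paragraph{Step (B).}
First make $\Gamma_t$ strict, which preserves (I1)--(I3).
Put $\eps:=1/z_i$ and multiply each row $vu$, $u\in A$, by $-\eps^k$.

Suppose that $i\notin C_t$.
At $\eps=0$, these rows become the unit vectors $\mathbf 1_{(u,i)}$.
The only other rows that may depend on $\eps$ are those of $\Gamma_t(P)$.
Let $\Gamma_{t+1}$ be given by Lemma~\ref{lem:normal}.
Deleting the unit rows and their columns from the limit matrix leaves $M_{t+1}$.

Suppose that $i\in C_t$. By (I3), $i$ is fresh.
Declare it spent, and obtain $\Gamma_{t+1}$ by restricting the $i$-th components of $\Gamma_t$ to polynomials of degree at most $k-1$.
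By strictness, this preserves the dimension and the independence of the system.
Assume that $M_{t+1}$ is independent, and let $\Delta(P_i)$ be a nonzero maximal minor of it.
This minor does not involve $z_i$, and it is either linear in the new test polynomial $P_i$ or does not depend on it.

Multiply the column $i$ of $M_t$ by $\eps^k$, so that its test polynomial becomes $(1-\eps\tau)^k$.
All entries are now polynomial in $\eps$, and the row $vu$ for $u\in A$ is $(1-\eps x_{u,i})^k\mathbf 1_{(u,i)}+O(\eps^k)$.
Take the columns of $\Delta$ together with the columns $(u,i)$, $u\in A$.
Modulo $\eps^k$, the corresponding minor equals
\[
\pm\prod_{u\in A}(1-\eps x_{u,i})^k\cdot\Delta\Bigl(\sum_{a=0}^{k-1}\binom ka(-\eps\tau)^a\Bigr).
\]
This is nonzero modulo $\eps^k$, so $M_t$ is independent.

\paragraph{Step (C).}
The color $i$ is reserved.
Hence $i\notin C_t$, and $\Gamma_t$ does not depend on $z_i$ by (I2).
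Put $B:=N_t\cap T$, and let $K_1$ be the extension of the field in (I2) by the coordinates of $T$.
Let $y_u:=x_{u,i}$ for $u\in A\cap T$ and $y_u:=0$ for $u\in B\setminus A$.

Map the kernel of $M(\HH_t|T)$ to $K_1^B$ by taking the coordinate $(u,i)$ for $u\in A\cap T$ and $0$ for $u\in B\setminus A$.
Let $L$ be the image, and set $F:=L^\perp$.
By the choice of $S$ and the induction hypothesis, $M(\HH_t|T)$ stays independent when the columns $(u,i)$, $u\in S\cap T$, are deleted.
So its kernel projects onto these coordinates, and
\begin{equation}\label{eq:dimF}
\dim F\leqslant|B|-|S\cap T|=g_{t+1}-g_t\leqslant e_t.
\end{equation}

Next we describe $L$ by derivations.
Let $T_i$ be the set of vertices of $T$ whose lists in $\HH_t$ contain $i$.
Let $\omega$ run over a basis of the left kernel of the matrix obtained from $M(\HH_t|T)$ by deleting all columns of color $i$.
This basis can be chosen to involve no coordinates of color $i$.
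Put
\[
\Phi_\omega:=\sum_{uw}\omega_{uw}(x_{u,i}-x_{w,i})^p.
\]
A vector $(a_u)_{u\in T_i}$ is the color-$i$ part of an element of the kernel of $M(\HH_t|T)$ exactly when
\[
\sum_{u\in T_i}a_u\,\partial\Phi_\omega/\partial x_{u,i}=0\quad\text{for all }\omega.
\]
Let $E\subset K_1$ be generated by the $\Phi_\omega$ and by all the indeterminates generating $K_1$ other than the $x_{u,i}$, $u\in T_i$.
The preceding description says that
\begin{equation}\label{eq:integrable}
F^\perp=L=\{Dy\mid D\in\Der_EK_1\}.
\end{equation}

Now put $\eps:=1/z_i$.
For $u\in A\cup B$, let $\ell_u$ be the row $vu$ with its entry of color $i$, if there is one, replaced by zero.
It does not depend on $\eps$.
For $u\in A$, divide the row $vu$ by $(x_{u,i}-z_i)^k$ to get
\begin{equation}\label{eq:unit}
\mathbf 1_{(u,i)}-\eps^k(1-\eps x_{u,i})^{-k}\ell_u.
\end{equation}
Since $F\supset K_1^{B\setminus A}$, we can choose $S'\subset A\cap T$ with $K_1^B=F\oplus K_1^{S'}$.
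For $\eta\in F$, the vector $\sum_{u\in A\cap T}\eta_u\mathbf 1_{(u,i)}$ annihilates the kernel of $M(\HH_t|T)$, so it is a combination of the rows of that matrix.
Hence invertible row operations replace the rows $vu$, $u\in B$, by the rows~\eqref{eq:unit} for $u\in S'$ and the rows
\[
\ell_\eta:=\sum_{u\in B}\eta_u(1-\eps y_u)^{-k}\ell_u,\qquad\eta\text{ in a basis of }F.
\]

Consider the rows of $M(\HH_t|T)$ together with the rows~\eqref{eq:unit} for $u\in S'$.
They are independent at $\eps=0$, because $F\cap K_1^{S'}=0$.
They are $O(\eps^k)$ in the columns $C_t$ and vanish in the columns of the vertices outside $T$.
Choose columns belonging to $T$ in which these rows form a square block that is nonsingular at $\eps=0$, and discard the other columns of $T$.
Use this block to clear the chosen columns in all other rows, and then delete its rows and columns.
The remaining rows have changed only by $O(\eps^k)$, and only in the columns $C_t$.

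Call the resulting matrix $M$. If $M$ is independent, then so is $M_t$.
Mark the rows of $\Gamma_t(P)$ and the rows coming from the $\ell_\eta$.
The latter vanish outside $C_t$ and are equal to
\[
\sum_{u\in B}\eta_u\ev_u(P)+k\eps\sum_{u\in B}y_u\eta_u\ev_u(P)+O(\eps^2).
\]
By~\eqref{eq:dimF}, we are in the situation of Proposition~\ref{prop:block}.
If $h_t=0$, then its condition (ii) holds by (I3), \eqref{eq:integrable}, and Lemma~\ref{lem:count}(2).
If $h_t\geqslant1$, then condition (i) holds with $c=c_{t+1}$ by the same lemma, since $F\supset K_1^{B\setminus A}$.
Let $\Gamma'$ be the system that the proposition provides.

In $M[\Gamma']$, the rows $vu$ with $u\in A\setminus T$ are unit vectors.
We delete them with their columns.
Finally, make $\Gamma'$ strict and, if a spent color remains, delete one such color.
The result $\Gamma_{t+1}$ is independent.
It has at most $\max(h_t-1,0)$ spent colors, and its excess is at least
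\[
e_t-(g_{t+1}-g_t)-1=e_{t+1}.
\]
Thus (I1)--(I3) hold at time $t+1$, and the matrix that remains is $M_{t+1}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pinned}]
Take a counterexample with the fewest free vertices and, subject to this, with the smallest $\sum_u|C_u|$.
If there is just one free vertex $v$, then $M(\G)$ consists of at most $|C_v|$ evaluation rows.
These are independent by Proposition~\ref{prop:block}(i) with $\Gamma=0$, $F=K_1^B$, and $y=0$.
So $|V|\geqslant2$.

If $\sigma(T)\leqslant|T|-1$ for some $T\subsetneq V$, then $T\neq\varnothing$, and $\G|T$ and $\G/T$ are smaller admissible pinned graphs.
Remark~\ref{rem:split} would then show that $M(\G)$ is independent.
Hence $\sigma(T)\geqslant|T|$ for all $T\subsetneq V$, and in particular all lists are nonempty.

If $\sigma(V)\geqslant|V|-1$, we can remove a color from a list and keep admissibility.
By minimality, $M(\G)$ would be independent even without the corresponding column.
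Therefore $\G$ is critical, which contradicts Proposition~\ref{prop:critical}.
\end{proof}

\begin{remark}
Each of the two restrictions in Theorem~\ref{thm:main} has a specific source.
The last estimate in the proof of Proposition~\ref{prop:growth} needs $k\geqslant5$, which excludes $p=4$.
The additional dimension allows us to turn every set $T$ as in~\eqref{eq:tight} into anchors, and it pays for the two columns of $v$ discarded for each step (C).
Under the exact count of Kitson and Power, such sets would retain their relative translations, and our argument does not control these.
\end{remark}

\end{document}
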